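\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\an}{\mathcal O}
\newcommand{\mer}{\mathcal M}
\newcommand{\gta}{\mathfrak a}
\newcommand{\ol}{\overline}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}

\title[Density of the integral closure of a Stein algebra]{A short proof of the density\\ of the integral closure of a Stein algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a reduced Stein space with normalization $X^\nu$. We give a short proof that the integral closure of $\an(X)$ in its total ring of fractions is dense in $\an(X^\nu)$. This theorem is due to Hayes and Pourcin for irreducible $X$, and to Acquistapace, Broglia and Fernando in general. Given $F\in\an(X^\nu)$, we apply Cartan's Theorem A to the linear relations among the powers of $F$. This shows that the functions $H\in\an(X)$ for which $HF$ is integral have no common zero. By Oka--Weil approximation, such functions $H$ come arbitrarily close to $1$. The argument treats reducible and irreducible spaces alike, and the only commutative algebra it needs is that integral elements form a ring.
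\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This note concerns the extent to which the holomorphic functions on the normalization $\pi:X^\nu\to X$ of a reduced Stein space $X$ can be obtained algebraically from those on $X$. We write $Q(A)$ for the total ring of fractions of a commutative ring $A$, and $\ol{A}^\nu$ for the integral closure of $A$ in $Q(A)$.

For an affine algebraic variety, the coordinate ring of the normalization is the integral closure of the coordinate ring. For a Stein space there are natural inclusions
$$
\an(X)\subset\ol{\an(X)}^\nu\subset\an(X^\nu)\subset Q(\an(X)),
$$
but the middle one can be strict, see \cite[\S1]{hp} and \cite[Ex.~3.10]{abf}. Equality is restored by passing to limits. Give $\an(X^\nu)$ the Fr\'echet topology of uniform convergence on compact sets, and give $\ol{\an(X)}^\nu$ the induced one.

\begin{thm}[Density theorem]\label{main}
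For every reduced Stein space $X$, the subring $\ol{\an(X)}^\nu$ is dense in $\an(X^\nu)$. Hence its completion is $\an(X^\nu)$.
\end{thm}

Hayes and Pourcin \cite{hp} established the irreducible case in 1988. The general statement is the main theorem of Acquistapace, Broglia and Fernando \cite[Thm.~1.2]{abf}. Theirs is the only proof of the general case known to us, and it is the one with which we compare; we know \cite{hp} only through the account in \cite{abf}.

The proof in \cite{abf} describes the closure of a module as an inverse limit of its localizations along compact sets. It then shows that the localizations of $\an(X)$ are excellent, by means of Narasimhan's embedding theorem and a Jacobian criterion \cite[Thm.~3.5]{abf}. Finally it computes their integral closures \cite[Thm.~3.9]{abf}. This last part requires four successive reductions, the behavior of normality under completion, and a finiteness theorem for proper maps of Stein spaces.

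We avoid these steps by working with one function $F\in\an(X^\nu)$ at a time. The germ of $F$ at a point $x\in X$ satisfies a monic equation, and such an equation is a \emph{linear} relation among $1,F,\ldots,F^n$. Theorem A therefore yields a global relation whose leading coefficient $H$ does not vanish at $x$. Multiplying $F$ by this leading coefficient makes it integral.

\begin{lem}[Integral multiples]\label{multiple}
Let $F\in\an(X^\nu)$ and $x\in X$. There is $H\in\an(X)$ such that $H(x)\neq0$ and $HF$ is integral over $\an(X)$.
\end{lem}

The only other ingredient is a classical fact, whose short proof we include.

\begin{lem}[Ideals without zeros]\label{ideal}
Let $\gta$ be an ideal of $\an(X)$ whose elements have no common zero. For each compact set $K\subset X$ and each $\varepsilon>0$ there is $H\in\gta$ with $|H-1|<\varepsilon$ on $K$.
\end{lem}

Lemma \ref{ideal} is a special case of Cartan's description of closed modules, see \cite[V.\S6]{grs} and \cite{of}. The idea of deducing density from multipliers that do not vanish at a given point is already present in \cite[Lem.~3.1]{abf}, and the statement of Lemma \ref{multiple} also follows from \cite[Thm.~3.9]{abf}. Our contribution is the direct proof of Lemma \ref{multiple}, which makes the study of the localized rings unnecessary. It combines two standard devices. One is the use of Theorem A on a sheaf of relations, which underlies the flatness of $\an(X)\to\an_{X,x}$ (compare \cite[Lem.~1.8]{be}). The other is the clearing of a leading coefficient, familiar from the theory of algebraic integers.

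\subsection*{Structure of the article}
Section \ref{s2} states the textbook results that we use and recalls why the inclusions displayed above hold. A reader who knows this material can go straight to Section \ref{s3}, where Theorem \ref{main} and the two lemmas are proved. No result of \cite{abf} or \cite{hp} enters the proofs.

\section{Basic facts on Stein spaces and normalization}\label{s2}

\subsection{Notations and classical theorems}
Complex spaces are Hausdorff and second countable. Throughout, $X$ is a reduced Stein space. It may have infinitely many irreducible components, of unbounded dimension. We write $\Reg(X)$ for its set of regular points, $\mer_X$ for its sheaf of meromorphic functions, and $\mer(X):=H^0(X,\mer_X)$. Recall that $\mer_{X,x}=Q(\an_{X,x})$, and that kernels and cokernels of morphisms of coherent sheaves are coherent. We use the following three theorems.

\begin{itemize}
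\item[(A)] \emph{Cartan's Theorem A} \cite{grs}. Each stalk $\mathcal F_x$ of a coherent sheaf $\mathcal F$ on a Stein space is generated, over the local ring at $x$, by germs of global sections.
\item[(B)] \emph{Cartan's Theorem B} \cite{grs}, in the following form. A surjective morphism of coherent sheaves on a Stein space is surjective on global sections.
\item[(C)] \emph{The Oka--Weil theorem} \cite[VII.A]{gr}, see also \cite[\S\S1.2--1.3]{be}. Each compact set $K\subset X$ has a relatively compact Stein open neighborhood $\Omega$ such that every function in $\an(\Omega)$ is a uniform limit on $K$ of functions in $\an(X)$.
\end{itemize}

\subsection{The normalization sheaf}
We also use Oka's normalization theorem \cite[Ch.~8]{grc}.

\begin{itemize}
\item[(N)] The sheaf $\an_X^\nu:=\pi_*\an_{X^\nu}$ is a coherent $\an_X$-module. It is canonically identified with the subsheaf of $\mer_X$ whose stalk at each $x\in X$ is $\ol{\an_{X,x}}^\nu$. In particular, it agrees with $\an_X$ on $\Reg(X)$.
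\end{itemize}

Thus $\an(X)\subset\an(X^\nu)=H^0(X,\an_X^\nu)\subset\mer(X)$. For $H\in\an(X)$ and $F\in\an(X^\nu)$, the product $HF$ is the function $(H\circ\pi)F$ on $X^\nu$.

\subsection{Global fractions}
The next fact is well known. We prove it to make clear that it requires no restriction on $X$.

\begin{lem}\label{fractions}
Inside $\mer(X)$ one has $\ol{\an(X)}^\nu\subset\an(X^\nu)\subset Q(\an(X))$. Therefore $\ol{\an(X)}^\nu$ is the set of those $F\in\an(X^\nu)$ that are integral over $\an(X)$.
\end{lem}

\begin{proof}
Let $H$ be a non zero divisor of $\an(X)$. The kernel of multiplication by $H$ on $\an_X$ is a coherent sheaf without nonzero global sections, so it vanishes by (A). Hence no germ of $H$ is a zero divisor, and $Q(\an(X))$ is a subring of $\mer(X)$. A fraction that is integral over $\an(X)$ has integral germs, so it belongs to $\an(X^\nu)$ by (N).

Now let $F\in\an(X^\nu)$, and let $\mathcal D$ be the kernel of the morphism $\an_X\to\an_X^\nu/\an_X$ given by multiplication by $F$. It is a coherent sheaf of ideals that agrees with $\an_X$ on $\Reg(X)$. Choose a point of $\Reg(X)$ on each irreducible component of $X$. The components form a locally finite family, so these points form a closed discrete set $S$. If $\mathcal J_S$ is its sheaf of ideals, the morphism $\mathcal D\to\an_X/\mathcal J_S$ is surjective. By (B) there is $H\in H^0(X,\mathcal D)$ with $H=1$ on $S$. As $H$ vanishes identically on no irreducible component, it is a non zero divisor. Since $HF\in\an(X)$, we get $F=(HF)/H\in Q(\an(X))$.
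\end{proof}

\section{Integral elements on the normalization of a Stein space}\label{s3}

We first deduce the theorem from Lemmas \ref{multiple} and \ref{ideal}, and then prove these.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $F\in\an(X^\nu)$, a compact set $L\subset X^\nu$ and $\varepsilon>0$. The elements of $\an(X^\nu)$ that are integral over $\an(X)$ form a ring containing $\an(X)$, so
$$
\gta:=\{H\in\an(X):\ HF\text{ is integral over }\an(X)\}
$$
is an ideal. By Lemma \ref{multiple} its elements have no common zero. By Lemma \ref{ideal} some $H\in\gta$ satisfies $|H-1|<\varepsilon$ on $\pi(L)$. Then $HF\in\ol{\an(X)}^\nu$ by Lemma \ref{fractions}, and
$$
\sup_L|HF-F|\leq\varepsilon\sup_L|F|.
$$
This proves density. The assertion on the completion follows because $\an(X^\nu)$ is complete.
\end{proof}

\subsection{Relations among the powers of a function}

\begin{proof}[Proof of Lemma \ref{multiple}]
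By (N), the germ $F_x\in\an^\nu_{X,x}$ satisfies a monic equation over $\an_{X,x}$, say of degree $n\geq1$. The sheaf
\begin{equation}\label{relations}
\mathcal R:=\ker\Big(\an_X^{n+1}\to\an_X^\nu,\quad (A_0,\ldots,A_n)\mapsto\sum_{k=0}^nA_kF^k\Big)
\end{equation}
is coherent, and $\mathcal R_x$ contains a tuple whose last entry is $1$. By (A) this tuple is an $\an_{X,x}$-linear combination of global sections of $\mathcal R$. So one of these sections, say $(A_0,\ldots,A_n)$, has $A_n(x)\neq0$. Put $H:=A_n$. Multiplying the identity $\sum_{k=0}^nA_kF^k=0$ by $H^{n-1}$ gives
$$
(HF)^n+\sum_{k=0}^{n-1}A_kH^{n-1-k}\,(HF)^k=0,
$$
which is a monic equation for $HF$ over $\an(X)$.
\end{proof}

\subsection{Approximation of the unit}

\begin{proof}[Proof of Lemma \ref{ideal}]
Let $\Omega$ be a neighborhood of $K$ as in (C). Its closure is compact, so there are $H_1,\ldots,H_r\in\gta$ with no common zero in $\Omega$. They define a surjective morphism $\an_\Omega^r\to\an_\Omega$. By (B), applied on $\Omega$, there are $G_j\in\an(\Omega)$ with $\sum_jG_jH_j=1$. By (C) we can choose $G_j'\in\an(X)$ so close to $G_j$ on $K$ that $H:=\sum_jG_j'H_j\in\gta$ satisfies
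$$
|H-1|\leq\sum_{j=1}^r|G_j'-G_j|\,|H_j|<\varepsilon\quad\text{on }K.\qedhere
$$
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remarks}
(i) The sheaf \eqref{relations} also explains why $\ol{\an(X)}^\nu$ can be smaller than $\an(X^\nu)$. \emph{A function $F\in\an(X^\nu)$ is integral over $\an(X)$ if and only if its germs $F_x$ satisfy monic equations over $\an_{X,x}$ of degree bounded independently of $x$.} Necessity is clear. Conversely, let $n$ be such a bound. After multiplying by powers of $F$, we may assume that all the local equations have degree $n$. The last coordinate $\mathcal R\to\an_X$ is then a surjective morphism, and (B) gives a global relation with $A_n=1$.

(ii) The proof of Lemma \ref{multiple} uses only that $\an_X^\nu$ is a coherent $\an_X$-module whose stalks are algebras integral over those of $\an_X$. By the finite mapping theorem \cite[Ch.~3]{grc}, the same is true of $p_*\an_Y$ for any finite holomorphic map $p:Y\to X$ from a reduced complex space. The argument above therefore shows, without change, that \emph{the functions on $Y$ that are integral over $\an(X)$ are dense in $\an(Y)$}.
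\end{remarks}

\begin{thebibliography}{ABF}

\bibitem[ABF]{abf} F. Acquistapace, F. Broglia, J.F. Fernando: Normalization of complex analytic spaces from a global viewpoint. \emph{J. Geom. Anal.} \textbf{29} (2019), no.~3, 2888--2930. Numbering as in arXiv:1710.03497.

\bibitem[B]{be} O. Benoist: \'Etale cohomology of algebraic varieties over Stein compacta. arXiv:2305.06054.

\bibitem[F]{of} O. Forster: Zur Theorie der Steinschen Algebren und Moduln. \emph{Math. Z.} \textbf{97} (1967), 376--405.

\bibitem[GR1]{grs} H. Grauert, R. Remmert: \emph{Theory of Stein spaces}. Grundlehren der Mathematischen Wissenschaften \textbf{236}, Springer, 1979.

\bibitem[GR2]{grc} H. Grauert, R. Remmert: \emph{Coherent analytic sheaves}. Grundlehren der Mathematischen Wissenschaften \textbf{265}, Springer, 1984.

\bibitem[GuR]{gr} R.C. Gunning, H. Rossi: \emph{Analytic functions of several complex variables}. Prentice-Hall, 1965.

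\bibitem[HP]{hp} S. Hayes, G. Pourcin: article of 1988 on the normalization of irreducible Stein spaces, quoted here from \cite[\S1]{abf}.

\end{thebibliography}

\end{document}
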